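# WDC sets in all dimensions: local auras glue, but the distance function need not be an aura

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokorný and Zajíček proved that the distance function of a closed locally WDC set in the plane is a DC aura, and deduced that such a set is WDC. We settle both statements in all higher dimensions. Every closed locally WDC set in $\mathbb R^d$ is WDC, and it has an aura that is smooth off the set. For every $d\ge3$, however, the distance function can fail either requirement on an aura. In particular, the distance to the graph of a DC function of two variables need not be DC. We also find the exact Borel class of the family of compact planar WDC sets.

## 1. Introduction

A function is *DC* if it is a difference of two convex functions. We write $\partial u$ for the Clarke generalized gradient, $d_A=\operatorname{dist}(\cdot,A)$, and $B(a,r)$ for an open ball.

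Let $A\subset\mathbb R^d$ be closed, and let $u:\mathbb R^d\to[0,\infty)$ be locally Lipschitz and vanish on $A$. We call $u$ *nondegenerate at* $a\in A$ if there is $\varepsilon>0$ such that
$$|v|\ge\varepsilon\quad\text{for all }x\in B(a,\varepsilon)\setminus A,\ v\in\partial u(x).\tag{1}$$
An *aura* for $A$ is a DC function $u:\mathbb R^d\to[0,\infty)$ with $u^{-1}(0)=A$ that is nondegenerate at every point of $A$. The last condition says that $0$ is a weakly regular value of $u$.

A set is *WDC* if it has an aura. It is *locally WDC* if it agrees with a WDC set near each of its points. These sets were introduced in [PR]. They generalize sets of positive reach, carry curvature measures, and satisfy the kinematic formulas [FPR].

The following questions have been asked about them.

* **(Q1)** Is every closed locally WDC set, for instance every closed DC surface, WDC? ([PR, Problem 10.2] and the final section of [FPR].)
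* **(Q2)** Does every WDC set have an aura that is smooth off the set? ([FPR].)
* **(Q3)** Is the distance function of a WDC set DC, and is it an aura? ([FPR, Question 2, p. 829], [F2, 10.4.3], [PZ2].) Is it DC at least for the graph of a DC function? ([PZ1].)

### Previous results

The best results I know of are due to Pokorný and Zajíček.

* The distance to the graph of $g:\mathbb R^{d-1}\to\mathbb R$ is DC if $d=2$ and $g$ is DC, or if $d$ is arbitrary and $g$ is semiconcave [PZ1].
* The main theorem of [PZ2] says that $d_A$ is an aura for every nonempty closed locally WDC set $A\subset\mathbb R^2$. This answers (Q1) and (Q3) in the plane. It is used there to show that the compact planar WDC sets form an $F_{\sigma\delta\sigma}$ family.
* Planar sets with DC distance function are characterized in [PZ3].

These papers leave (Q1) and (Q3) open for $d\ge3$. In a direction related to (Q2), Cohen-Steiner and Commaret [CC] recently approximated compact WDC sets by nested smooth domains whose normal cycles have bounded mass.

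### New results

**Theorem 1.** *For every $d$, every closed locally WDC set $A\subset\mathbb R^d$ is WDC. Moreover, $A$ has an aura of class $C^\infty$ on $\mathbb R^d\setminus A$.*

Thus (Q1) and (Q2) have positive answers in all dimensions. The planar proof cannot be extended, because every part of (Q3) has a negative answer for $d\ge3$.

**Theorem 2.** *Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(s)/s\to\infty$ as $s\downarrow0$. There is a compactly supported DC function $g\in C^1(\mathbb R^2)$, smooth off the origin and satisfying*
$$|\nabla g(p)-\nabla g(q)|\le\omega(|p-q|),$$
*such that the distance to the graph of $g$ is not DC on any ball about $0\in\mathbb R^3$. For every $d\ge3$ there are DC graphs, and compact WDC sets, in $\mathbb R^d$ whose distance function is not DC.*

For example, $g$ can be $C^{1,\alpha}$ for all $\alpha<1$. The hypothesis on $\omega$ cannot be relaxed to allow a Lipschitz gradient, since then $g$ is semiconcave and [PZ1] applies.

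**Theorem 3.** *For every $d\ge3$ there is a compact WDC set $A\subset\mathbb R^d$ such that $d_A$ is DC, but $0\in\partial d_A(q_k)$ for a sequence $q_k\notin A$ converging to a point of $A$.*

Finally, we lower the class $F_{\sigma\delta\sigma}$ of [PZ2] to the optimal one.

**Theorem 4.** *In the space of nonempty compact subsets of $\mathbb R^2$ with the Hausdorff metric, the WDC sets form a $\sigma$-compact, hence $F_\sigma$, family. This family is not $G_\delta$.*

I do not decide whether the corresponding family is Borel for $d\ge3$. It is analytic by [PZ2].

## 2. Standard facts

**(F1)** DC functions are locally Lipschitz. They are closed under linear combinations, finite maxima and minima, and composition. A locally DC function on $\mathbb R^d$ is DC; in particular, $C^2$ functions are DC [H].

**(F2)** The map $\partial u$ is locally bounded and upper semicontinuous, with nonempty compact convex values. For convex $u$ it is the usual subdifferential. We have $0\in\partial u(x)$ at a local minimum, $\partial(cu)=c\,\partial u$, and $\partial(u+v)\subset\partial u+\partial v$. The Clarke gradient of a finite maximum or minimum lies in the convex hull of the Clarke gradients of the functions attaining it [C, Chapter 2].

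**(F3)** On a ball where $d_A\ge\rho>0$, the function $C|x|^2-d_A(x)$ is convex for a constant $C=C(\rho)$ [CS, Proposition 2.2.2]. For $x\notin A$, the set $\partial d_A(x)$ is the convex hull of the vectors $(x-a)/|x-a|$, where $a$ ranges over the points of $A$ nearest to $x$ [F1, Lemma 4.2].

**(F4)** A compact set with a semiconvex aura has positive reach [B]. A nonempty set of positive reach has a DC distance function [PZ1, Section 4].

By (F2), condition (1) implies that $u>0$ on $B(a,\varepsilon)\setminus A$. We need the standard quantitative form of this.

**Lemma 5.** *If $u$ satisfies (1), then $u\ge\frac\varepsilon2d_A$ near $a$.*

*Proof.* Given $x$, let $y$ minimize $u(y)+\frac\varepsilon2|y-x|$ over $\mathbb R^d$. Then $|y-x|\le2u(x)/\varepsilon$, so $y\in B(a,\varepsilon)$ when $x$ is close to $a$. By (F2), $\partial u(y)$ contains a vector of norm at most $\varepsilon/2$. Hence $y\in A$, and $d_A(x)\le 2u(x)/\varepsilon$. ∎

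## 3. Almost every sphere is transversal

The next lemma is not new. It is a form of the sharpening, by Fu, Pokorný and Rataj [FPR], of a theorem of Ewald, Larman and Rogers [ELR]. We include a short proof, which uses Macbeath regions in the spirit of [ELR].

**Lemma 6.** *If $\Phi:\mathbb R^d\to\mathbb R$ is convex, then*
$$\Delta=\{(x,\tfrac12(p-q)):\ x\in\mathbb R^d,\ p,q\in\partial\Phi(x)\}\subset\mathbb R^{2d}$$
*has zero $(d+1)$-dimensional Hausdorff measure.*

*Proof.* Fix $R>0$, and let $L\ge1$ bound the subgradients of $\Phi$ on $\overline B(0,R)$. For $0<\delta\le1$ we cover $\Delta\cap\{|x|\le R\}$ by $O(\delta^{-d})$ sets of diameter $O(\delta)$. This suffices.

Let $\Psi$ be the Legendre transform of $\Phi+\frac12|\cdot|^2$. It is convex and $C^1$, its gradient $P$ is $1$-Lipschitz, and $P(x+p)=x$ for $p\in\partial\Phi(x)$. Put
$$D_z(w)=\Psi(z+w)-\Psi(z)-\langle P(z),w\rangle,\qquad E_z(w)=D_z(w)+D_z(-w).$$
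As for every convex function with $1$-Lipschitz gradient,
$$\tfrac12|P(z+w)-P(z)|^2\le D_z(w)\le\tfrac12|w|^2.$$
The set $M(z)=\{w:\ |w|\le L,\ E_z(w)\le\delta^2\}$ is therefore convex and symmetric, and it contains $\overline B(0,\delta)$.

We claim that if $y=z+e$ with $e\in\frac12M(z)$, then
$$|P(y)-P(z)|\le\delta,\qquad M(z)\subset4M(y),\qquad M(y)\subset2M(z).\tag{2}$$
The first assertion follows from $E_z(e)\le\delta^2/2$. For the second, let $w\in M(z)$. Then $e\pm w/2\in M(z)$, so
$$E_y(w/2)=D_z(e+w/2)+D_z(e-w/2)-2D_z(e)\le2\delta^2,$$
and convexity gives $E_y(w/4)\le\delta^2$. For the third, let $w\in M(y)$. Since $z\pm w/2$ is the midpoint of $y\pm w$ and $z-e$, we get
$$E_z(w/2)\le\tfrac12E_y(w)+E_z(e)\le\delta^2.$$
This proves (2).

Choose a maximal family of points $z_j\in\overline B(0,R+L)$ for which the sets $z_j+\frac12M(z_j)$ are pairwise disjoint. The family is finite, and $\sum_j\operatorname{vol}M(z_j)$ is bounded independently of $\delta$.

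Let $|x|\le R$ and $p,q\in\partial\Phi(x)$. Put $w=\frac12(p-q)$ and $z=x+\frac12(p+q)$. Then $P=x$ on the segment $[z-w,z+w]$, so $E_z(w)=0$ and $w\in M(z)$. By maximality, $z+\frac12M(z)$ meets some $z_j+\frac12M(z_j)$. Applying (2) twice at a common point gives
$$(x,w)\in\overline B(P(z_j),2\delta)\times8M(z_j).$$
Since $M(z_j)\supset\overline B(0,\delta)$, a $\delta$-separated subset of $8M(z_j)$ has at most $\operatorname{vol}(9M(z_j))/\operatorname{vol}B(0,\delta/2)$ points. So $8M(z_j)$ is covered by $O(\delta^{-d}\operatorname{vol}M(z_j))$ balls of radius $\delta$. Summing over $j$ finishes the proof. ∎

Let $u\ge0$ be DC on $\mathbb R^d$. Call the sphere $\partial B(c,r)$ *transversal to $u$* if it has no point $a$ such that $u(a)=0$ and $\partial u(a)$ contains a positive multiple of $a-c$.

**Lemma 7.** *For almost every $(c,r)\in\mathbb R^d\times(0,\infty)$, the sphere $\partial B(c,r)$ is transversal to $u$.*

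*Proof.* Write $u=g-h$ with $g,h$ convex, and form $\Delta$ for $\Phi=g+h$. Suppose transversality fails at $a$, with $v\in\partial u(a)$ a positive multiple of $a-c$.

Since $a$ minimizes $u$, also $0\in\partial u(a)$. Thus $v=p-q$ and $0=p'-q'$ for some $p,p'\in\partial g(a)$ and $q,q'\in\partial h(a)$. Then $v=(p+q')-(p'+q)$, so $(a,v/2)\in\Delta$.

The fibres of $\Delta$ are convex and contain $0$. Hence $(a,(a-c)/n)\in\Delta$ for all large integers $n$. So $(c,r)$ lies in the image of $\Delta$ under one of the Lipschitz maps $(x,w)\mapsto(x-nw,\,n|w|)$. By Lemma 6, these countably many images are null in $\mathbb R^{d+1}$. ∎

## 4. Proof of Theorem 1

The difficulty in gluing two auras is that their gradients might cancel. We avoid comparing the gradients at all. We multiply one aura by a large constant, so that the two graphs are disjoint off $A$, and we pass from one graph to the other along a transversal paraboloid.

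We may assume $\emptyset\ne A\ne\mathbb R^d$.

### Step 1: gluing

Choose a locally finite, finite or countable family of balls $V_k=B(a_k,4\rho_k)$ such that the balls $B(a_k,\rho_k)$ cover $A$, and $A\cap V_k=A_k\cap V_k$ for WDC sets $A_k$. To obtain it, cover each compact set $A\cap\{n\le|x|\le n+1\}$ by finitely many such balls with $\rho_k\le1$, centred in that set. Let $f_k$ be an aura for $A_k$.

Starting from $F_0=0$, we construct open balls $B_k$ with
$$B(a_k,\rho_k)\subset B_k\subset B(a_k,2\rho_k)$$
and DC functions $F_k\ge0$ with the following properties:

* $F_k=0$ on $A$, and $F_k=F_{k-1}$ outside $B_k$;
* $F_k$ is nondegenerate at every point of $A\cap(B_1\cup\dots\cup B_k)$.

Suppose $F_{k-1}$ has been constructed, and let $K=\overline B(a_k,3\rho_k)$. Since $F_{k-1}$ is locally Lipschitz and vanishes on $A$, we have $F_{k-1}\le Cd_A$ on $K$. By Lemma 5, compactness, and the positivity of $f_k$ on $V_k\setminus A$, we have $f_k\ge C^{-1}d_A$ on $K$ if $C$ is large. After multiplying $f_k$ by a constant, we may therefore assume
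$$F_{k-1}<f_k\quad\text{on }K\setminus A.\tag{3}$$

By Lemma 7 we can choose $B_k=B(c,r)$, satisfying the required inclusions, whose boundary is transversal to both $F_{k-1}$ and $f_k$. Put $\theta(x)=r^2-|x-c|^2$ and
$$F_k=\max\{F_{k-1},\ \min(f_k,\theta)\}.$$
This function is nonnegative and DC. Outside $B_k$ we have $\theta\le0$, so $F_k=F_{k-1}$ there. Since $f_k=0$ on $A\cap B_k$, it follows that $F_k=0$ on $A$.

Now let $a\in A\cap(B_1\cup\dots\cup B_k)$. If $a\in B_k$, then $f_k<\theta$ near $a$, so $F_k=f_k$ near $a$ by (3). If $a\notin\overline{B_k}$, then $F_k=F_{k-1}$ near $a$. In both cases $F_k$ is nondegenerate at $a$.

It remains to treat $a\in\partial B_k$. Then $a\in B_j$ for some $j<k$, so both $F_{k-1}$ and $f_k$ satisfy (1) at $a$. Let $x\in K\setminus A$.

* If $\theta(x)<f_k(x)$, then $F_k=\max(F_{k-1},\theta)$ near $x$.
* If $\theta(x)\ge f_k(x)$, then $F_k=\min(f_k,\theta)$ near $x$, by (3).

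Thus every element of $\partial F_k(x)$ has the form
$$\tau p-2(1-\tau)(x-c),\qquad \tau\in[0,1],\quad p\in\partial u(x),\quad u\in\{F_{k-1},f_k\}.$$

Suppose such vectors tend to $0$ along a sequence $x_i\to a$ with $x_i\notin A$. Passing to a subsequence, we may assume that $u$ is fixed, $\tau_i\to\tau$ and $p_i\to p\in\partial u(a)$. By (1), $p\ne0$. Since $\tau p=2(1-\tau)(a-c)$ and $a\ne c$, we have $0<\tau<1$, and $p$ is a positive multiple of $a-c$. This contradicts transversality and completes the induction.

By local finiteness, the sequence $F_k$ is locally eventually constant. Its limit $F$ (or its last term) is nonnegative, DC by (F1), zero on $A$, and nondegenerate at every point of $A$.

Nondegeneracy implies that $Z=F^{-1}(0)\setminus A$ does not accumulate at any point of $A$, so $Z$ is closed. Choose a smooth $\chi\ge0$ that vanishes near $A$ and is positive on $Z$. Then $u=F+\chi$ is an aura for $A$.

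### Step 2: smoothing

We use the classical device of mollifying with a variable radius. By upper semicontinuity, $\mathbb R^d\setminus A$ is the union of balls $U_j=B(y_j,s_j)$, $j\ge1$, such that $s_j\le d_A(y_j)/4$ and
$$\partial u(y)\subset Q_j:=\partial u(y_j)+\overline B(0,d_A(y_j))\quad\text{for }y\in B(y_j,2s_j).$$
Choose smooth $\sigma_j\ge0$, positive exactly on $U_j$, with
$$\|\sigma_j\|_{C^j}\le2^{-j}\min(1,s_1,\dots,s_j).$$
Then $\sigma=\sum_j\sigma_j$ is smooth, its zero set is $A$, and $\nabla\sigma=0$ on $A$. Let $\varphi$ be a smooth probability density supported in $B(0,1)$, and put
$$W(x,s)=\int u(x+sz)\varphi(z)\,dz,\qquad\tilde u(x)=W(x,\sigma(x)).$$
The function $W$ is smooth for $s>0$. So $\tilde u$ is smooth off $A$, and it vanishes on $A$.

*The function $\tilde u$ is DC.* On a fixed ball, the maps $T_z(x)=x+\sigma(x)z$, $|z|\le1$, are uniformly bounded and satisfy
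$$\left|T_z\!\left(\tfrac{x+x'}2\right)-\tfrac12\big(T_z(x)+T_z(x')\big)\right|\le C|x-x'|^2.$$
Hence, if $g$ is convex on $\mathbb R^d$, then $g\circ T_z+C'|\cdot|^2$ is convex on that ball, with $C'$ independent of $z$. Apply this to the two convex parts of $u$, integrate in $z$, and use (F1).

*The function $\tilde u$ is an aura.* For $x\notin A$, let $j$ be the least index with $x\in U_j$. Then $\sigma(x)\le s_j$. So $\tilde u(x)$ is an average of values of $u$ in $B(y_j,2s_j)\subset\mathbb R^d\setminus A$, and it is positive. Also $(\nabla_xW)(x,\sigma(x))\in Q_j$, because $Q_j$ is closed and convex. The derivative $\partial_sW$ is bounded by a local Lipschitz constant of $u$. Thus, for $x\notin A$ near a given $a\in A$,
$$|\nabla\tilde u(x)|\ge\operatorname{dist}(0,\partial u(y_j))-d_A(y_j)-C|\nabla\sigma(x)|.$$
We have $4|x-y_j|\le d_A(y_j)\le\frac43d_A(x)$, so $y_j\to a$ as $x\to a$. The first term on the right then stays bounded away from $0$, while the other two tend to $0$. This proves Theorem 1. ∎

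**Corollary 8.** *Every closed DC surface in $\mathbb R^d$, of any codimension, is WDC.*

Here a DC surface is a set that agrees near each of its points, after a rotation, with the graph of a map $\phi:\mathbb R^k\to\mathbb R^{d-k}$ with DC components.

*Proof.* The function $|y-\phi(x)|$ is DC. Off the graph, the $y$-component of each of its Clarke gradients is the unit vector $(y-\phi(x))/|y-\phi(x)|$. So it is an aura for the graph, and Theorem 1 applies. ∎

## 5. Proof of Theorem 2

We use a very narrow piece of a cylinder of radius $t$ and length $L$, and put tiny bumps on it. Seen from the axis, the bumps have spacing $\delta$. They force the derivative of the distance function along the axis to have variation of order $L/t$. The bumps are staggered in $m$ rows, so on the surface they are $m\delta$ apart. This makes the perturbation small as a DC function.

Fix smooth functions $\kappa:\mathbb R\to[0,1]$ and $\beta:\mathbb R^2\to[0,1]$ such that $\kappa=1$ on $[-1,1]$, $\operatorname{supp}\kappa\subset(-2,2)$, $\beta(0)=1$ and $\operatorname{supp}\beta\subset B(0,1/4)$. We write $p=(x,y)$.

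**Lemma 9.** *Let $0<t\le L\le1$ and $\eta>0$. There are a smooth function $G$ supported in $[-2L,2L]\times[-t,t]$, a convex function $\Phi$ on $\mathbb R^2$, and a positive integer $N$ with $\delta:=L/N\le t$, such that the following hold.*

*(a) $\Phi+G$ is convex, and $|\Phi(p)|\le\eta(1+|p|^2)$.*

*(b) $|G|+|\nabla G|\le\eta$, and $|\nabla G(p)-\nabla G(q)|\le\eta\,\omega(|p-q|)$.*

*(c) Let $S\subset\mathbb R^3$ be closed and contain the graph of $G$ over $[0,L]\times[-t,t]$. Suppose $z\le G(x,y)$ for all $(x,y,z)\in S$ with $|x|\le3L$. Then $\psi(s)=d_S(s,0,t+\delta^2/t)$ satisfies*
$$\psi(i\delta)\le t,\qquad\psi\big((i\pm\tfrac12)\delta\big)\ge t+\frac{\delta^2}{48t}\qquad(1\le i\le N).$$

*Proof.* We will choose first a large integer $m\ge3$, and then a large $N$. Put
$$\delta=L/N,\qquad w=m^2\delta,\qquad H=\delta^2/t,$$
and assume $w\le t/4$. Let $j_i\in\{0,\dots,m-1\}$ be the residue of $i$ modulo $m$, and let
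$$p_i=(i\delta,y_i),\qquad y_i=j_im\delta\in[0,w]\qquad(1\le i\le N).$$
Distinct points $p_i$ are at least $m\delta$ apart. With $c(y)=t-\sqrt{t^2-y^2}$, define $G=G_0+G_1$ by
$$G_0(x,y)=\kappa(x/L)\,\kappa(y/w)\,c(y),\qquad G_1(p)=H\sum_{i=1}^N\beta\Big(\frac{p-p_i}\delta\Big),$$
where $G_0=0$ for $|y|\ge2w$. The bumps in $G_1$ have disjoint supports, so $0\le G_1\le H$.

Since $c(0)=c'(0)=0$, there is a constant $C$, depending on $t$ and $L$ but **not on $m$ or $N$**, such that
$$
\begin{gathered}
|G_0|+|\partial_xG_0|+|\partial_{xx}G_0|\le Cw^2,\qquad|\partial_yG_0|+|\partial_{xy}G_0|\le Cw,\qquad|\partial_{yy}G_0|\le C,\\
|G_1|+|\nabla G_1|\le C\delta,\qquad\|D^2G_1\|\le C.
\end{gathered}\tag{4}
$$

*Proof of (b).* By (4), with $C'$ independent of $m$ and $N$, we have $|G|+|\nabla G|\le C'w$ and
$$|\nabla G(p)-\nabla G(q)|\le C'\min(w,|p-q|).$$
Choose $s_0>0$ such that $C's\le\eta\,\omega(s)$ for $s\le s_0$. Since $\omega$ is nondecreasing, (b) holds once $w\le\min(s_0,\eta/C')$.

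*Proof of (a).* A $C^{1,1}$ function whose Hessian is nonnegative almost everywhere is convex. We use this repeatedly.

Let $\lambda$ be the $C^{1,1}$ function with $\lambda(0)=\lambda'(0)=0$ and $\lambda''=2\cdot\mathbf 1_{[-2w,2w]}$. Then $0\le\lambda(y)\le4w|y|$. Put $\Phi_0=w^2x^2+\lambda(y)$. By (4),
$$D^2G_0(\xi,\xi)\ge-2C(w^2\xi_1^2+\xi_2^2)\quad\text{on the strip }|y|\le2w,$$
and $G_0=0$ outside this strip. So $\Phi_0$ and $C\Phi_0+G_0$ are convex.

Next let $\gamma$ be the $C^{1,1}$ function on $[0,\infty)$ such that $\gamma'(r)=r$ on $[0,\delta]$, $\gamma'$ is affine on $[\delta,m\delta/2]$, and $\gamma=0$ on $[m\delta/2,\infty)$. Then $|\gamma|\le m\delta^2$. The Hessian of $\gamma(|p|)$ has eigenvalues $\gamma''(r)$ and $\gamma'(r)/r$, where $r=|p|$. Both equal $1$ for $r<\delta$, and both are at least $-2/(m-2)$ almost everywhere. The discs $B(p_i,m\delta/2)$ are disjoint, so
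$$\Phi_1(p)=\frac{|p|^2}{m-2}+\sum_{i=1}^N\gamma(|p-p_i|)$$
is convex, and $D^2\Phi_1\ge I$ on each $B(p_i,\delta)$. By (4), $C\Phi_1+G_1$ is convex.

Take $\Phi=C(\Phi_0+\Phi_1)$. Then $\Phi$ and $\Phi+G$ are convex, and
$$|\Phi(p)|\le C\Big(w^2x^2+4w|y|+\frac{|p|^2}{m-2}+m\delta^2\Big).$$
Choosing $m$ large and then $N$ large gives (a) and (b).

*Proof of (c).* The point $(i\delta,y_i,c(y_i)+H)$ lies on the graph of $G$ and belongs to $S$. Its distance from $(i\delta,0,t+H)$ is exactly $t$. Thus $\psi(i\delta)\le t$.

Let $s=(i\pm\frac12)\delta$ and $(x,y,z)\in S$, and let $\varrho$ be the distance from this point to $(s,0,t+H)$. We claim that
$$\varrho^2\ge t^2+\delta^2/16.\tag{5}$$
If $|x|>3L$, then $\varrho\ge3L/2\ge3t/2$, and (5) holds.

Suppose $|x|\le3L$, so that $z\le G(x,y)$. For $|y|\le2w$ we have $0\le G_0\le c(y)\le t/2$, and elsewhere $G_0=0$. In both cases
$$y^2+(t-G_0)^2\ge t^2,\qquad t-G_0\ge t/2.$$
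Since $t+H-z\ge(t-G_0)+(H-G_1)$ and $H-G_1\ge0$, it follows that
$$\varrho^2\ge(x-s)^2+t^2+t\,(H-G_1(x,y)).$$
If $|x-s|\ge\delta/4$, this gives (5). Otherwise $x$ is more than $\delta/4$ from $\delta\mathbb Z$, so $G_1(x,y)=0$, and (5) follows from $tH=\delta^2$.

Finally, $\sqrt{t^2+\delta^2/16}\ge t+\delta^2/(48t)$ because $\delta\le t$. ∎

*Proof of Theorem 2.* For $k\ge1$, apply Lemma 9 with
$$L_k=2^{-k}/10,\qquad t_k=L_k/k,\qquad\eta_k=2^{-k},$$
obtaining $G^{(k)}$, $\Phi^{(k)}$, $N_k$ and $\delta_k$. Put
$$g(x,y)=\sum_kG^{(k)}(x-2^{-k},y),\qquad\Phi(x,y)=\sum_k\Phi^{(k)}(x-2^{-k},y).$$
Both series converge locally uniformly. The functions $\Phi$ and $\Phi+g$ are convex, so $g$ is DC. By (b), $g\in C^1$, $|\nabla g|\le1$, and $\nabla g$ has modulus of continuity $\omega$. The strips $|x-2^{-k}|\le3L_k$ are disjoint, and the supports of the summands accumulate only at the origin. So $g$ has compact support and is smooth off the origin.

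Let $\Gamma$ be the graph of $g$, and $\Gamma_0$ its part over $[-1,1]^2$. Let $S$ be either of these sets. Suppose that $d_S=u-v$ on a ball about $0$, with $u,v$ convex. After shrinking the ball, $u$ is $K$-Lipschitz for some $K$. For large $k$ the ball contains the segment
$$q(s)=(2^{-k}+s,\ 0,\ t_k+\delta_k^2/t_k),\qquad0\le s\le2L_k.$$
Put $U=u\circ q$. Since $v$ is convex, the second differences of $U$ dominate those of $d_S\circ q$. By (c), applied after a translation,
$$\sum_{i=1}^{N_k}\frac{U((i+\frac12)\delta_k)-2U(i\delta_k)+U((i-\frac12)\delta_k)}{\delta_k/2}\ \ge\ \frac{N_k\delta_k}{12t_k}=\frac k{12}.$$
The slopes of $U$ over consecutive intervals of length $\delta_k/2$ form a nondecreasing sequence in $[-K,K]$. The left side is a sum of distinct increments of this sequence, so it is at most $2K$. This is a contradiction for large $k$. Hence $d_S$ is not DC on any ball about $0$.

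The compact set $\Gamma_0$ has the aura
$$u_0=\max\{|z-g(x,y)|,\ |x|-1,\ |y|-1\}.$$
Indeed, at a point where $u_0>0$, the set $\partial u_0$ lies in the convex hull of $\pm e_1$, $\pm e_2$ and $\pm(-\nabla g,1)$ for one choice of the three signs. These triangles stay a positive distance from $0$.

For $d>3$, the set $\Gamma\times\mathbb R^{d-3}$ is a DC graph. The compact set $\Gamma_0\times\{0\}$ is WDC, with aura $(\xi,\xi')\mapsto u_0(\xi)+|\xi'|$. Their distance functions restrict on $\mathbb R^3\times\{0\}$ to $d_\Gamma$ and $d_{\Gamma_0}$, so they are not DC. ∎

For $\Gamma$, only the DC property fails. By (F3) and $|\nabla g|\le1$, the last coordinate of every Clarke gradient of $d_\Gamma$ off $\Gamma$ has absolute value at least $1/\sqrt2$. In the next example, only nondegeneracy fails.

## 6. Proof of Theorem 3

First let $d=3$. For $k\ge1$ put $z_k=2^{-k}$ and $r_k=2^{-k^2}/10$, and let
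$$r(z)=\sum_kr_k\,\kappa\big(10(2^kz-1)\big).$$
The summands have disjoint supports, and the series converges in every $C^j$ norm. Thus $r\ge0$ is smooth, has compact support in $(-1,1)$, and equals $r_k$ on $[z_k-r_k,z_k+r_k]$.

Writing $r=r(z)$, let $A=A_0\cup A_+\cup A_-$, where
$$A_0=\{y=0,\ |x|\le r,\ |z|\le1\},\qquad A_\pm=\{x=\pm r,\ 0\le y\le r,\ |z|\le1\}.$$
Each cross-section of $A$ is a rectangular letter U or a point.

**The set $A$ is WDC.** Put
$$h=\max\{x-r,\ -x-r,\ -y,\ y-r,\ \min(y/3,\ r+x,\ r-x)\},\qquad u=h+(|z|-1)_+.$$
If the first four entries of the maximum are nonpositive, the minimum is nonnegative, and it vanishes exactly when $y=0$ or $|x|=r$. So $h\ge0$, and $u$ is a nonnegative DC function with zero set $A$.

Consider a point where $h>0$. Call one of the seven smooth functions in $h$ *active* if its value there equals $h$; for the last three we also require that the minimum equals $h$. By (F2), $\partial h$ lies in the convex hull of the active gradients. The $(x,y)$-part of each of these gradients is $\pm e_1$, $\pm e_2$ or $e_2/3$. No two active ones point in opposite directions:

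* The function $-y$ cannot be positive together with $y-r$ or $y/3$.
* One of $x-r,\ r+x$ and one of $-x-r,\ r-x$ have nonpositive sum, unless they are $r+x$ and $r-x$. If these two were active, then $x=0$, $h=r>0$ and $y/3\ge r$. This would give $y-r\ge2r>h$, which is impossible.

So there are signs $\epsilon_1,\epsilon_2$ such that $\langle v,(\epsilon_1,\epsilon_2,0)\rangle\ge1/3$ for all $v\in\partial u$ at this point.

At a point where $h=0<u$, we have $|z|>1$. Then $r=0$ nearby, and every $v\in\partial u$ has third coordinate $\pm1$. Hence $u$ is an aura for $A$.

**The function $d_A$ is DC.** The functions
$$\max\{|y|,\ |x|-r\}+(|z|-1)_+,\qquad\max\{|x\mp r|,\ -y,\ y-r\}+(|z|-1)_+$$
are semiconvex, since they are finite maxima of smooth functions with bounded Hessians. Their zero sets are $A_0$ and $A_\pm$. In each maximum, two smooth entries with opposite $(x,y)$-gradients have nonpositive sum. So the argument above shows that these functions are auras. By (F4) and (F1), $d_A=\min(d_{A_0},d_{A_+},d_{A_-})$ is DC.

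**Critical points.** Let $q_k=(0,r_k,z_k)$. Since $r=r_k$ on $[z_k-r_k,z_k+r_k]$, we have $d_A(q_k)=r_k$, and both points $(\pm r_k,r_k,z_k)$ are nearest to $q_k$. By (F3), $0\in\partial d_A(q_k)$. Also $q_k\to0\in A$.

For $d>3$, take $A\times\{0\}$. It has the aura $u(\xi)+|\xi'|$. Its distance function $(d_A(\xi)^2+|\xi'|^2)^{1/2}$ is DC by (F1), and the points $(q_k,0)$ are critical by (F3). ∎

## 7. Proof of Theorem 4

For positive integers $R$ and $n$, let $\mathcal W_{R,n}$ be the family of nonempty compact sets $K\subset\overline B(0,R)\subset\mathbb R^2$ such that:

1. on $\overline B(0,R+1)$ we have $d_K=g-h$, with $g,h$ convex and $n$-Lipschitz and $g(0)=0$;
2. $|v|\ge1/n$ whenever $0<d_K(x)<1/n$ and $v\in\partial d_K(x)$.

If $K\in\mathcal W_{R,n}$, then $d_K$ is DC by (F1) and (F3), so it is an aura. Conversely, if $K$ is a nonempty compact planar WDC set, then $d_K$ is an aura by [PZ2, Theorem 3.3]. By compactness, $K$ then lies in some $\mathcal W_{R,n}$. The nonempty compact subsets of $\overline B(0,R)$ form a compact space. So for $\sigma$-compactness it suffices to show that each $\mathcal W_{R,n}$ is closed.

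Let $K_j\in\mathcal W_{R,n}$ converge to $K$. Then $d_{K_j}\to d_K$ uniformly, and condition 1 passes to the limit by the Arzelà–Ascoli theorem.

For condition 2, let $0<d_K(x)<1/n$ and $v\in\partial d_K(x)$. By (F3), there are a closed ball $B$ centred at $x$ and a constant $C$ such that
$$\psi=C|\cdot|^2-d_K\qquad\text{and}\qquad\psi_j=C|\cdot|^2-d_{K_j}$$
are convex on $B$ for large $j$. We have $p:=2Cx-v\in\partial\psi(x)$.

Let $x_j$ minimize $\psi_j(y)-\langle p,y\rangle+|y-x|^2$ over $B$. The uniform limit of these functions has $x$ as its unique minimizer, so $x_j\to x$. For large $j$, the minimum condition gives
$$v_j:=2Cx_j-p+2(x_j-x)\in\partial d_{K_j}(x_j),$$
and $0<d_{K_j}(x_j)<1/n$. Thus $|v_j|\ge1/n$. Since $v_j\to v$, we get $|v|\ge1/n$. This proves $\sigma$-compactness.

Finite sets are WDC, and they are dense. Now let $E$ be finite, $a\in E$, and $k_0$ large, and put
$$K=E\cup\{a+2^{-k}e_1:\ k\ge k_0\}.$$
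By (F3), the midpoints of consecutive points of this sequence are critical for $d_K$, and they converge to $a$. So $K$ is not WDC. Such sets are also dense, and hence the non-WDC sets form a dense $G_\delta$. By Baire's theorem, the dense family of WDC sets cannot also be $G_\delta$. ∎
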